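\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\textup{(H)}}
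\newcommand{\cHo}{\textup{(H$^\circ$)}}
\newcommand{\cT}{\textup{(T)}}

\title{Global Normal Forms for Dirac-Jacobi Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far Schnitzer's normal form for a Dirac-Jacobi bundle around a closed transversal $N\subseteq M$ extends. It always holds on a tubular neighbourhood which has full measure in every leaf meeting $N$. It holds on the whole of $M\times\R^2$ if and only if $S\cap N\hookrightarrow S$ is a homotopy equivalence for every leaf $S$. If $N$ has codimension at least four, one factor $\R$ suffices, and this is optimal. As an application we obtain global splitting theorems for Jacobi and Poisson structures.
\end{abstract}

\tableofcontents

\section{Introduction}

Weinstein's splitting theorem \cite{We} describes a Poisson manifold near a point in terms of a small transversal. Frejlich and M\u{a}rcu\c{t} \cite{FM} extended it to arbitrary Poisson transversals. Bursztyn, Lima and Meinrenken \cite{BLM} showed that Euler-like vector fields produce such normal forms for Dirac structures and Lie algebroids, and further structures are treated in \cite{BBLM}.

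Schnitzer \cite{Sch} proved the corresponding theorem for the Dirac-Jacobi bundles of Vitagliano \cite{Vi}, and recovered from it the splitting theorems of Dazord, Lichnerowicz and Marle \cite{DLM}. It says that on some tubular neighbourhood of a transversal $N\subseteq M$, a Dirac-Jacobi bundle is a $B$-field transform of the pull-back of the structure induced on $N$. A second proof is given in \cite{ST}. For Poisson and Dirac structures, transversality has since been relaxed to a constant rank condition \cite{Ge,FeM}. All these results are semi-local: they provide a neighbourhood, but do not say how large it can be.

Our purpose is to make the normal form global. We first show that for a closed transversal, with no further hypothesis, the neighbourhood can be chosen of full measure in every leaf which meets $N$ (Theorem~\ref{thm:I}). To reach all of $M$ there is an evident obstruction: each leaf $S$ of the model is a vector bundle over $S\cap N$, so $S\cap N\hookrightarrow S$ must be a homotopy equivalence. Our main result, Theorem~\ref{thm:II}, says that after multiplying by $\R^2$ this is the only obstruction. The condition is checked on each leaf separately, and we assume no compactness, regularity or integrability. On $M$ itself, it implies that the structure is a $B$-field transform of a pull-back along a retraction onto $N$.

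If all leaves have dimension at least four and $N$ does not have codimension two, then $\R^2$ can be replaced by $\R$. This covers every transversal of codimension at least four. The last factor cannot be removed, even when every pair $(S,S\cap N)$ is a vector bundle with its zero section. We do not know whether one factor suffices in the remaining cases.

When there is only one leaf, the underlying topological statements belong to the classical theory of open manifolds: the stable equivalence theorem of Mazur \cite{Ma1}, the theorems of McMillan--Zeeman \cite{MZ} and Stallings \cite{St} on products of contractible manifolds with $\R^2$ and $\R$, and the work of Siebenmann \cite{Si}. When the leaves are the fibres of a submersion, the closest results are those of Meigniez \cite{Me}. We borrow from this theory the induction on shadows of double points, the idea of clearing a dual graph from infinity, and Brown's monotone union argument \cite{Br}. In our situation the leaves vary in dimension and accumulate on each other, and nothing can be perturbed in the directions transverse to them. We therefore replace triangulations and collapses by maps built from flows, which we call folds. The argument uses only the underlying Lie algebroid, so it also makes the normal forms of \cite{BLM} for Lie algebroids and Dirac structures global.

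The paper is arranged as follows. Section~\ref{sec:prel} fixes notation. Section~\ref{sec:tub} reduces the problem to the construction of large adapted tubular neighbourhoods. Sections~\ref{sec:eng} and~\ref{sec:thin} develop engulfing along the leaves of a Lie algebroid, with one local construction deferred to the appendix. The normal form theorems are proved in Section~\ref{sec:main} and applied to Jacobi and Poisson structures in Section~\ref{sec:app}.

\section{Preliminaries and Notation}\label{sec:prel}

We recall first the normal form and then some facts on Lie algebroids. Manifolds are smooth, Hausdorff, second countable and of pure dimension. Submanifolds other than leaves are embedded, and \emph{closed} means closed as a subset.

\subsection{Dirac-Jacobi bundles}

We use the notation of \cite{Sch}. For a line bundle $L\to M$, let $DL$ be the gauge algebroid, $\sigma\colon DL\to TM$ its anchor, and $(\Omega_L^\bullet(M),d_L)$ its complex with values in $L$. Let $H\in\Omega^3_L(M)$ be closed. An $H$-twisted \emph{Dirac-Jacobi bundle} is a maximally isotropic subbundle $\LL\subseteq DL\oplus J^1L$ which is involutive for the $H$-twisted Dorfman bracket. For a regular, i.e.\ fibrewise invertible, line bundle morphism $\Phi$ into $L$ and for $\omega\in\Omega^2_L(M)$ one puts
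\[
\BB_\Phi(\LL)=\{(\Delta,(D\Phi)^*\alpha)\mid (D\Phi(\Delta),\alpha)\in\LL\},\qquad
\LL^\omega=\{(\Delta,\alpha+\iota_\Delta\omega)\mid(\Delta,\alpha)\in\LL\}.
\]
The bundle $\LL$ is a Lie algebroid with anchor $\sigma\circ\pr_D$. A \emph{transversal} is a submanifold $N$ transverse to its leaves.

Let $\nu_N$ be the normal bundle, $\EE$ its Euler vector field, and $L_\nu$ the pull-back of $L_N$ to $\nu_N$. We write $P\colon L_\nu\to L_N$ and $I\colon L_N\to L$ for the canonical maps, and $\LL_N=\BB_I(\LL)$. A \emph{tubular neighbourhood} is a diffeomorphism $\psi\colon\nu_N\to U$ onto an open set which induces the identity on $N$ and on $\nu_N$. A \emph{fat} tubular neighbourhood is an isomorphism $\Psi\colon L_\nu\to L_U$ which covers such a $\psi$ and is the identity on $L_N$.

\begin{definition}
We say that $\LL$ is \emph{in normal form around $N$ on $U$} if there are a fat tubular neighbourhood $\Psi\colon L_\nu\to L_U$ and $\omega\in\Omega^2_{L_\nu}(\nu_N)$ with
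\begin{equation}\label{eq:NF}
\BB_\Psi(\LL|_U)=\BB_{I\circ P}(\LL)^\omega .
\end{equation}
\end{definition}

\subsection{Lie algebroids and their leaves}

Let $A\to B$ be a Lie algebroid with anchor $\rho$, and put $F_x=\rho(A_x)$. Leaves always carry their own manifold topology. A vector field on an open set is \emph{inner} if it is the anchor of a section of $A$. The flow $\phi^w_t$ of an inner field $w$ preserves every leaf and lifts to automorphisms of $A$. A transversal $T$ carries the Lie algebroid $\rho^{-1}(TT)$, whose leaves are the components of the intersections of $T$ with the leaves of $A$. The saturation of an open set, or of a transversal, is open.

A \emph{generating family} consists of fields $w_j=\rho(a_j)$, $j=1,\dots,r$, where the $a_j$ span every fibre of $A$ and the $w_j$ are bounded for some complete Riemannian metric. Such families exist, and all the fields $w_\mu=\sum\mu_jw_j$, $\mu\in\R^r$, are complete.

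\begin{lemma}\label{lem:subm}
For every compact $K\subseteq B$ there is $\epsilon>0$ such that, for all $b\in K$, the map $\mu\mapsto\phi_1^{w_\mu}(b)$ is a submersion from $\{|\mu|<\epsilon\}$ to the leaf of $b$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the lift to $A$ of the flow of $w_\mu$ determined by $\sum\mu_ja_j$. The $j$-th partial derivative is the anchor of $\int_0^1(\Phi_t)_*a_j\,dt$, evaluated at $\phi_1^{w_\mu}(b)$. These elements span the fibre of $A$ for $\mu=0$, hence for small $\mu$, uniformly in $b\in K$.
\end{proof}

\section{Transversals and Adapted Tubular Neighbourhoods}\label{sec:tub}

In this section we translate the normal form into a property of a tubular neighbourhood, and give two ways of making that neighbourhood large. Throughout, $A\to B$ is a Lie algebroid and $N$ is a transversal.

\subsection{Adapted tubular neighbourhoods}

\begin{definition}
A tubular neighbourhood $\psi\colon\nu_N\to U$ is \emph{adapted} if $\psi_*\EE=\rho(\varepsilon)$ for a section $\varepsilon$ of $A|_U$ which vanishes on $N$.
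\end{definition}

Adapted tubular neighbourhoods exist by \cite[Sections 2 and 3]{BLM}. We also use the following result from there. A complete vector field which vanishes on $N$ and has linear approximation $\EE$, called \emph{Euler-like}, corresponds to $\EE$ under a unique tubular neighbourhood. The image consists of the points whose backward orbit converges to a point of $N$.

If $\psi$ is adapted, the velocity of $t\mapsto\psi(tv)$ is the anchor of $\varepsilon(\psi(tv))/t$, which is smooth at $t=0$. So the fibres of $\psi$ lie in leaves, and for every leaf $S$
\begin{equation}\label{eq:leaf}
S\cap U=\psi(\nu_N|_{S\cap N})
\end{equation}
is a tubular neighbourhood of $S\cap N$ in $S$.

\begin{proposition}\label{prop:crit}
A twisted Dirac-Jacobi bundle $\LL$ satisfies \eqref{eq:NF}, for some $\omega$ and some $\Psi$ covering $\psi$, if and only if $\psi$ is adapted. If $H=0$, then $\omega$ can be chosen closed.
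\end{proposition}

\begin{proof}
The proof of the normal form theorem in \cite[Section 4]{Sch} establishes the following. Let $(\Delta,\alpha)$ be a section of $\LL$ which vanishes on $N$ and for which $\sigma(\Delta)$ is Euler-like. Then \eqref{eq:NF} holds for some $\Psi$ covering the tubular neighbourhood of $\sigma(\Delta)$, with
\[
\omega=\Psi^*\int_0^1 \frac1t\,(\Phi^\Delta_{\log t})^*(d_L\alpha+\iota_\Delta H)\,dt,
\]
where $\Phi^\Delta$ is the flow of $\Delta$. If $\psi$ is adapted, we apply this to $\varepsilon$ on the manifold $U$.

Conversely, let $\Delta_\EE$ be the lift of $\EE$ to $\ker DP$. Then $(\Delta_\EE,\iota_{\Delta_\EE}\omega)$ is a section of the right-hand side of \eqref{eq:NF} which vanishes on $N$ and has anchor $\EE$.
\end{proof}

\subsection{Enlarging a tubular neighbourhood}

From now on $N$ is closed. The first construction is the usual cut locus argument, carried out on all leaves at once.

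\begin{proposition}\label{prop:dense}
There is an adapted tubular neighbourhood $U$ of $N$ such that $S\setminus U$ has measure zero in $S$ for every leaf $S$ meeting $N$.
\end{proposition}

\begin{proof}
Choose a generating family and put $|\xi|^2=\sum\langle\xi,w_j\rangle^2$ on $T^*B$. By transversality, this is a fibre metric on $\nu_N^*=\Ann(TN)$. A trajectory $\xi(t)$ of the Hamiltonian $\frac12|\xi|^2$ follows the cotangent lift of the time-dependent inner field $\sum\langle\xi(t),w_j\rangle w_j$. The coefficients are bounded, so the trajectory exists for all time. It projects to a geodesic of a leaf $S$ for the metric dual to $\sum w_j\otimes w_j$. Hence these metrics are complete.

Let $\exp\colon\nu_N^*\to B$ send $\xi$ to the base point of $\xi(1)$. Over $S\cap N$ this is the normal exponential map of $S\cap N$ in $S$. We can write $\exp\xi=\phi^\xi(x)$, where $x$ is the base point of $\xi$ and $\phi^\xi$ is the time-one map of the field above. Varying $\xi$ in $\phi^\xi$ moves the image within its leaf. Therefore $d\exp$ is onto modulo $F$, and the preimage of $F$ is the tangent space of $\nu_N^*|_{S\cap N}$. So $d_\xi\exp$ is invertible exactly when $\xi$ is not focal in its leaf.

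Let $\Omega$ be the set of non-focal $\xi$ for which no $\eta\neq\xi$ satisfies $\exp\eta=\exp\xi$ and $|\eta|\le|\xi|$. It contains the zero section, and $\exp$ is injective on it. Before its end, a shortest geodesic from a submanifold is uniquely shortest and has no focal points. So $\Omega$ is fibrewise star-shaped. If $S$ meets $N$, then a point of $S\setminus\exp\Omega$ is either focal or a point where the distance to $S\cap N$ is not differentiable. These points form a null set by the theorems of Sard and Rademacher.

The set $\Omega$ is open. Otherwise there are $\xi_n\to\xi\in\Omega$ and $\eta_n\ne\xi_n$ with $\exp\eta_n=\exp\xi_n$ and $|\eta_n|\le|\xi_n|$. The base points of the $\eta_n$ stay at bounded distance from $\exp\xi$, and $N$ is closed. So a subsequence of $\eta_n$ converges, and its limit must be $\xi$. This contradicts the injectivity of $\exp$ near $\xi$.

Thus $\exp$ is a diffeomorphism from $\Omega$ onto an open set $U$. It sends $\EE$ to the anchor of $\sum\langle\xi(1),w_j\rangle a_j$, a section which vanishes on $N$. Choose a smooth $\beta\colon\nu_N^*\to[0,1]$ which equals $1$ near $N$ and is positive exactly on $\Omega$. Then $\exp_*(\beta\EE)$ is Euler-like on $U$, and all its backward orbits converge to points of $N$. Its tubular neighbourhood is adapted and has image $U$.
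\end{proof}

Let $\GG$ be the group generated by the flows of compactly supported inner fields tangent to $N$, and let $\psi\colon\nu_N\to U$ be adapted.

\begin{definition}
A compact set $K\subseteq B$ is \emph{engulfable} if $\phi(K)\subseteq U$ for some $\phi\in\GG$.
\end{definition}

This does not depend on $\psi$, because a cut-off of $-\psi_*\EE$ pushes any compact subset of $U$ into any neighbourhood of $N$. An engulfable set has an engulfable compact neighbourhood.

\begin{proposition}\label{prop:union}
If every compact subset of $B$ is engulfable, then there is an adapted tubular neighbourhood with image $B$ which agrees with $\psi$ near $N$.
\end{proposition}

\begin{proof}
We first note that in the definition $\phi$ can be taken to be the identity near $N$. Write $\phi$ as a composition of flows. The trajectories of the closed set $C=\phi^{-1}(B\setminus U)$ fill a closed set disjoint from $N$. Multiply the fields by a function which is $1$ on this set and $0$ near $N$. The new diffeomorphism still maps $C$ onto $B\setminus U$, so it maps $K$ into $U$.

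Now let $D\subseteq\nu_N$ and $K\subseteq B$ be compact. We construct an adapted $\psi'$ which agrees with $\psi$ on $D$ and near $N$, and whose image contains $K$. Let $\beta$ have compact support in $U$ and equal $1$ on $\psi([0,1]\cdot D)$. The flow $\kappa_t$ of $-\beta\psi_*\EE$ preserves $U$ and $K'=K\cup\supp\beta$. Choose $\phi\in\GG$, equal to the identity near $N$, with $\phi(K')\subseteq U$. For large $t$, the map $\phi'=\kappa_{-t}\phi\kappa_t$ is the identity on $\psi(D)$ and near $N$, and $\phi'(K)\subseteq U$. We take $\psi'=\phi'^{-1}\psi$, which is adapted because $\phi'$ lifts to $A$.

Exhaust $B$ by compact sets $K_j$. By iteration we get adapted $\psi_j$ and compact sets $D_j\subseteq\Int D_{j+1}$ exhausting $\nu_N$, such that $K_j\subseteq\psi_j(D_j)$ and $\psi_{j+1}=\psi_j$ on $D_j$ and near $N$. The limit is a diffeomorphism $\nu_N\to B$. It is adapted, since local choices of $\varepsilon$ can be glued by a partition of unity.
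\end{proof}

\section{Leafwise Homotopies and Engulfing}\label{sec:eng}

Here we turn homotopical information on single leaves into elements of $\GG$. In this section and the next, $N$ is a closed transversal of codimension $c\ge1$ for $A\to B$, and $\psi\colon\nu_N\to U$ is adapted.

\subsection{From leaves to flows}

We consider two conditions:
\begin{itemize}
\item[\cH] $S\cap N\hookrightarrow S$ is a homotopy equivalence for every leaf $S$;
\item[\cHo] $(S\cap U)\setminus N\hookrightarrow S\setminus N$ is a homotopy equivalence for every leaf $S$.
\end{itemize}
By \eqref{eq:leaf}, one may replace $S\cap N$ by $S\cap U$ in \cH.

\begin{lemma}\label{lem:punct}
If $c\ne2$, then \cH{} implies \cHo.
\end{lemma}

\begin{proof}
Let $\tilde N\subseteq\tilde U$ be the preimages of $N$ and $U$ in the universal cover $\tilde S$. They are connected and simply connected. All components of $\tilde S\setminus\tilde N$ and $\tilde U\setminus\tilde N$ are simply connected, by general position if $c\ge3$ and by van Kampen's theorem if $c=1$. Excision gives $H_*(\tilde S\setminus\tilde N,\tilde U\setminus\tilde N)=H_*(\tilde S,\tilde U)=0$. By Whitehead's theorem the inclusion is a homotopy equivalence upstairs, and hence downstairs.
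\end{proof}

Extend a generating family $w_1,\dots,w_r$ periodically to an infinite sequence. For $t\in\R^n\subseteq\R^\infty=\varinjlim\R^n$ put
\[
e(x,t)=\phi^{w_n}_{t_n}\circ\dots\circ\phi^{w_1}_{t_1}(x).
\]

\begin{lemma}\label{lem:white}
Let $V\subseteq B$ be open, and suppose that $S\cap V\hookrightarrow S$ is a homotopy equivalence for every leaf $S$. For every compact $K$ there is a compactly supported smooth map $\chi\colon B\to\R^n$, for some $n$, with $e(x,\chi(x))\in V$ for all $x\in K$.
\end{lemma}

\begin{proof}
Let $S$ be the leaf of $x$. We claim that $e_x=e(x,\cdot)\colon\R^\infty\to S$ is a Serre fibration. By the inverse function theorem, there is a smooth $\R^r$-valued map $\theta$ near the diagonal of $S\times S$ with $e(p,\theta(p,p'))=p'$ and $\theta(p,p)=0$. Let $\gamma(z,t)$ be a homotopy of a compact polyhedron in $S$, with a lift at $t=0$. This lift takes values in some $\R^{lr}$. For a fine partition $0=t_0<\dots<t_m=1$, append to it the blocks
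\[
\theta\big(\gamma(z,\min(t,t_{i-1})),\gamma(z,\min(t,t_i))\big),\qquad i=1,\dots,m.
\]
This lifts $\gamma$ and proves the claim. It follows that $e_x^{-1}(V)\hookrightarrow\R^\infty$ is a weak equivalence, so $e_x^{-1}(V)$ is weakly contractible.

The set $e^{-1}(V)$ is open in $B\times\R^\infty$. Its projection to $B$ is therefore a Serre microfibration, which means that homotopies of discs can be lifted for a short time. By a lemma of Weiss \cite[Lemma 2.2]{Wei}, a Serre microfibration with weakly contractible fibres is a Serre fibration. As its fibres are weakly contractible, the projection has a section over a compact polyhedron containing $K$. This section takes values in some $\R^n$, and it remains to extend and smooth it.
\end{proof}

To use \cHo, choose a smooth $u\ge0$ which vanishes exactly on $N$. Let $A^\circ$ be the vector bundle $A$ with anchor $u\rho$ and bracket $u[a,b]+\rho(a)(u)b-\rho(b)(u)a$. Multiplication by $u$ identifies it with $A$ over the dense set $B\setminus N$, so it is a Lie algebroid. Its leaves are the points of $N$ and the leaves of $B\setminus N$. Under \cHo, Lemma~\ref{lem:white} applies to $A^\circ$ with $V=U$.

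\begin{definition}
A compact set $Y$ is \emph{non-separating} if every path in a leaf of $B\setminus N$ with endpoints outside $Y$ is homotopic, in that leaf and with fixed endpoints, to a path avoiding $Y$.
\end{definition}

\begin{lemma}\label{lem:ends}
\begin{enumerate}
\item[(a)] Under \cH, no leaf of $B\setminus N$ lies in a compact subset of $B$.
\item[(b)] Under \cHo, every compact set lies in a non-separating one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be compact, and apply Lemma~\ref{lem:white} with $V=U$ to $A$ or to $A^\circ$. Let $h$ be the homotopy $e(x,t\chi(x))$, $0\le t\le1$, followed by the flow of a suitable cut-off of $-\psi_*\EE$ for a time $\tau$. It starts at the identity and preserves the leaves of the chosen algebroid. The tracks of $K$ lie in a compact set $K^*$ independent of $\tau$, and for large $\tau$ they end in any prescribed neighbourhood of $N$. Since $h$ is built from finitely many complete flows with bounded times, it is a proper homotopy on each leaf, and so is its lift to the universal cover.

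(a) If $c\ne2$, we use $A^\circ$ and let $S$ be a leaf of $B\setminus N$. If $c=2$, we use $A$ and let $S$ be a leaf of $A$; this suffices because $S\setminus N$ is then connected and dense in $S$. Suppose that $S\subseteq K$. For large $\tau$, the final map of $h$ on $S$ misses a given point of $S\setminus N$. But its degree modulo $2$ is one.

(b) Given a compact $K_0$, let $K$ be a compact neighbourhood of it and use $A^\circ$. Let $\gamma$ be a smooth path in a leaf $S$ of $B\setminus N$ with endpoints outside $K^*$, and lift it to $\tilde S$. Suppose that the preimage of $K_0$ separates the lifted endpoints. Then some smooth function on $\tilde S$ takes only the values $0$ and $1$ outside the preimage of $K$, and different values at the two endpoints. A generic level in between is a closed hypersurface lying over $K$ which crosses the path an odd number of times. For large $\tau$, the lift of $h$ moves it properly off the path without meeting the endpoints. This contradicts the invariance of intersection numbers modulo $2$. So $\gamma$ is homotopic to a path avoiding $K_0$.

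Let $O$ be the union of $B\setminus K^*$ and of the leaves of $B\setminus(K_0\cup N)$ which meet it. It is open, so $Y=B\setminus O$ is a compact set containing $K_0$. A path in a leaf of $B\setminus N$ with endpoints in $O$ can be prolonged at both ends, within $O$, to points outside $K^*$. It can then be moved off $K_0$, and the resulting path lies in $O$. So $Y$ is non-separating.
\end{proof}

\subsection{Folds and pinches}

We give $B\times\R$ the Lie algebroid $A\times T\R$ and the transversal $N\times\R$.

\begin{definition}
\begin{enumerate}
\item[(i)] A compact set $Y\subseteq B$ is \emph{small} if $Y\times\{0\}$ is engulfable in $B\times\R$.
\item[(ii)] We write $\dim Y\le q$ if $Y$ is covered by the images of countably many smooth maps from manifolds of dimension at most $q$. For $q<0$ this means $Y=\emptyset$.
\item[(iii)] A set is \emph{$j$-thin} if it is covered by the images of countably many smooth maps $T\to B$ which are transverse to the leaves and have $\dim T\le\dim B-j$.
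\item[(iv)] A smooth map $f\colon B\to B$ is \emph{admissible} if $f(N)\subseteq N$, if it maps $j$-thin sets to $j$-thin sets for all $j$, and if a compact set $Y$ is small whenever $f(Y)$ is small.
\end{enumerate}
\end{definition}

Compact subsets of $U$ and of small sets are small, and a small set has a small neighbourhood. By rescaling the last coordinate, $Y\times[-R,R]$ is engulfable for every small $Y$ and every $R$. Compositions of admissible maps are admissible.

A \emph{fold} is a map
\[
f(b)=\phi^w_{\chi(b)}(b),
\]
where $w$ is a complete inner field tangent to $N$ and $\chi\in C^\infty(B)$. It need not be injective. Next, let $\psi'$ be an adapted tubular neighbourhood of any transversal, with $\psi'_*\EE$ tangent to $N$. A \emph{pinch} is a map $\psi'(v)\mapsto\psi'((1-\beta(v))v)$, extended by the identity, where $\beta$ has compact support and values in $[0,1]$. For example, any compact subset of $U$ can be pinched into $N$.

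\begin{lemma}\label{lem:fold}
Folds and pinches are admissible.
\end{lemma}

\begin{proof}
Let $y$ be the coordinate on $\R$. The fields $\chi\partial_y$ and $yw$ on $B\times\R$ are inner and tangent to $N\times\R$. Their time-one maps act by
\[
(b,0)\mapsto(b,\chi(b))\mapsto(f(b),\chi(b)).
\]
After cutting off, they move $Y\times\{0\}$ into some $f(Y)\times[-R,R]$. So $Y$ is small if $f(Y)$ is. A pinch is a uniform limit of folds along a cut-off of $\psi'_*\EE$, with $\chi=\log(1-\lambda\beta)$ and $\lambda\nearrow1$. Since small sets have small neighbourhoods, pinches have the same property. Both kinds of maps preserve $N$.

Finally, both induce isomorphisms $T_bB/F_b\to T_{f(b)}B/F_{f(b)}$, and hence preserve thinness. For a fold, $df$ agrees modulo $F$ with the differential of the flow. A pinch preserves the fibres of $\psi'$, and the assertion follows from \eqref{eq:leaf}.
\end{proof}

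\subsection{Engulfing}

We need one more condition, which will be established in Section~\ref{sec:thin}:
\begin{itemize}
\item[\cT] for every compact $K\subseteq B$ there is an admissible $f$ such that $f(K)\setminus N$ is $2$-thin.
\end{itemize}
Because of the pinches onto $N$, it is enough that $f(K)\setminus C$ be $2$-thin for some compact $C\subseteq U$.

\begin{lemma}\label{lem:gp}
Assume \cHo. Let $Q$ be compact, and suppose that $Q\setminus N$ is $2$-thin and $\dim(Q\setminus N)\le q$. Then there are maps
\[
g_0=\id,\qquad g_i(x)=\phi^{v_i}_{\chi_i(x)}(g_{i-1}(x))\quad(i=1,\dots,n),
\]
with $\chi_i\in C^\infty(B)$ and complete inner fields $v_i$ vanishing on $N$, such that $g_n(Q)\subseteq U$ and the sets
\[
D_i=\{x\in Q\setminus N\mid g_i(x)=g_i(x')\text{ for some }x'\in Q,\ x'\neq x\}
\]
satisfy $\dim D_i\le q-2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:white} for $A^\circ$ gives such maps, apart from the bound on $D_i$. Here $v_i=w_{\lambda_i}$ for a generating family of $A^\circ$ and unit vectors $\lambda_i\in\R^r$. Let $K$ be a compact set whose interior contains the trajectories followed by the points of $Q$, and let $\epsilon$ be given by Lemma~\ref{lem:subm} for $A^\circ$ and $K$. By dividing each step into equal steps, we may assume $|\chi_i|<\epsilon/4$. Each $\lambda_i$ may now vary in a small open set $\Lambda_i\subseteq\{|\lambda|<2\}$, and we still have $g_i(Q)\subseteq\Int K$ and $g_n(Q)\subseteq U$.

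All the $g_i$ preserve $N$ and its complement, and they induce isomorphisms on $TB/F$. We have $D_0=\emptyset$. Suppose that $\lambda_1,\dots,\lambda_{i-1}$ have been chosen. The equation $g_i(x)=g_i(x')$ reads
\begin{equation}\label{eq:double}
\phi_1^{w_{\tau\lambda_i}}(g_{i-1}(x))=g_{i-1}(x'),\qquad\tau=\chi_i(x)-\chi_i(x').
\end{equation}
Solutions with $\tau=0$ contribute only points of $D_{i-1}$.

For the other solutions, write $x=p(y)$ and $x'=p'(y')$. Here $p\colon T\to B\setminus N$ and $p'\colon T'\to B\setminus N$ run through two countable families covering $Q\setminus N$, with $\dim T\le q$, $\dim T'\le\dim B-2$, and $p'$ transverse to the leaves. On the open subset of $T\times T'\times\Lambda_i$ where $\tau\ne0$ and $g_{i-1}(x)\in\Int K$, the two sides of \eqref{eq:double} define a map to $B\times B$. It is transverse to the diagonal: the derivatives in $\lambda_i$ span $F$ by Lemma~\ref{lem:subm}, and those in $y'$ span $TB/F$. By Sard's theorem, for almost every $\lambda_i$ and all $p,p'$, the solutions form a manifold of dimension at most $q+(\dim B-2)-\dim B=q-2$. We choose such a $\lambda_i$.
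\end{proof}

\begin{proposition}[Engulfing]\label{prop:eng}
Assume \cHo{} and \cT. Then $N\times\R$ has an adapted tubular neighbourhood with image $B\times\R$, which agrees with $\psi\times\id$ near $N\times\R$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:union} we must show that every compact subset of $B$ is small. We prove by induction on $q$ that a compact $K$ with $\dim(K\setminus N)\le q$ is small. This is clear for $q<0$. For the inductive step, \cT{} allows us to replace $K$ by an admissible image $Q$ to which Lemma~\ref{lem:gp} applies. We may assume $Q\neq\emptyset$. By descending induction on $i$ we prove:
\begin{itemize}
\item[$(*_i)$] every compact $Y$ with $\dim\big(Y\setminus(N\cup g_i(Q))\big)\le q-1$ is small.
\end{itemize}
The statement $(*_0)$ shows that $Q$ is small. To obtain $(*_n)$, pinch $g_n(Q)$ into $N$ and use the hypothesis for $q-1$.

Assume $(*_i)$ and let $Y$ be as in $(*_{i-1})$. Write $g=g_{i-1}$. We would like to use $\chi_i\circ g^{-1}$ as the time of a fold, but it is multivalued. For $b\in g(Q)$, let $G_b\subseteq\R$ be the convex hull of $\chi_i(Q\cap g^{-1}(b))$.

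On $B\setminus g(Q)$ choose a locally finite partition of unity $\beta_l$, where $\beta_l$ is supported in the ball of radius $\frac12\dist(b_l,g(Q))$ around a point $b_l$. Choose $x_l\in Q$ with $g(x_l)$ nearest to $b_l$. For $b\notin g(Q)$ put
\[
\tilde\chi(b)=\sum_l\beta_l(b)\chi_i(x_l),\qquad G_b=\{\tilde\chi(b)\}.
\]
If $\beta_l(b)\neq0$, then $\dist(b,g(x_l))\le3\dist(b,g(Q))$. It follows that all limit values of $\tilde\chi$ at a point $b\in g(Q)$ lie in $G_b$. So the sets
\[
G=\{(b,t)\mid b\in Y,\ t\in G_b\},\qquad Y'=\{\phi^{v_i}_t(b)\mid(b,t)\in G\}
\]
are compact. A point of $Y'\setminus(N\cup g_i(Q))$ lies either in the image of $Y\setminus(N\cup g(Q))$ under the smooth map $b\mapsto\phi^{v_i}_{\tilde\chi(b)}(b)$, or on a flow line through $g(D_{i-1})$. Both sets have dimension at most $q-1$. By $(*_i)$, the set $Y'$ is small.

Cellina's approximation theorem \cite{Ce} says that, if a compact set $G\subseteq Y\times\R$ has non-empty convex fibres over $Y$, then each of its neighbourhoods contains the graph of a continuous function on $Y$. After extending and smoothing this function, we obtain a fold along $v_i$ which maps $Y$ into a small neighbourhood of $Y'$. Hence $Y$ is small.
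\end{proof}

\section{Thinning Compact Sets}\label{sec:thin}

We now turn to condition \cT. One codimension is gained by pushing a compact set along flow lines which enter it from outside. A second is gained by opening tunnels before pushing.

\subsection{Fingers}

\begin{definition}
A \emph{finger} for a compact set $Y$ is an open subset of $B$ identified with a product $W\times\R$, with coordinate $s$ on $\R$, such that $\partial_s$ is inner and $Y\cap(W\times(-\infty,1])$ is a compact subset of $W\times(0,1]$.
\end{definition}

We write $W_{<1}=W\times(-\infty,1)$, and similarly $W_{\le 1}$. We identify $W$ with the transversal $W\times\{1\}$ and denote the projection onto it by $\pi$. A finger for $Y$ is also a finger for every compact subset of $Y$.

\begin{lemma}\label{lem:finger}
Let $W\times\R\subseteq B\setminus N$ be a finger for $Y$, and let $V\supseteq Y\setminus W_{<1}$ be open. There is a fold $f$, along a field compactly supported in the finger, such that each $p\in Y$ satisfies one of the following: $f(p)\in V$; or $p\in W\times(0,1)$ and $f=\pi$ near $p$.
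\end{lemma}

\begin{proof}
We have $Y\cap W\subseteq V$. By compactness there is $\eta>0$ such that $\{b\}\times[s,1]\subseteq V$ whenever $(b,s)\in Y$ and $1-\eta\le s\le1$. Let $\beta$ have values in $[0,1]$ and compact support in $W\times(0,1)$, and equal $1$ near $Y\cap W_{\le1-\eta}$. Take $f(b,s)=(b,s+(1-s)\beta(b,s))$.
\end{proof}

\begin{corollary}\label{cor:one}
Let $Y$ be compact, and let $V$ and $O\subseteq B\setminus N$ be open. Suppose that every point of $Y\setminus V$ is joined to a point outside $Y$ by a path in a leaf of $O$. Then there is a composition $f$ of folds, along fields compactly supported in $O$, such that $f(Y)\setminus V$ is $1$-thin.
\end{corollary}

\begin{proof}
Join a point outside $Y$ to $x\in Y\setminus V$ by an embedded arc in a leaf of $O$, and extend its velocity to an inner field. This gives a flow box $W\times(-1,3)\subseteq O$ with $x=(b_0,1)$ and with $W\times(-1,0]$ disjoint from $Y$. Choose a compactly supported $\tau\colon W\to[0,2]$ with $\tau(b_0)=2$. Reparametrize the flow lines by $\R$, so that the level $-\frac12$ becomes the level $0$ and the graph of $\tau$ becomes the level $1$. We obtain a finger for $Y$ with $x\in W_{<1}$.

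Cover $Y\setminus V$ by finitely many such sets $W^1_{<1},\dots,W^l_{<1}$, and let $Y_i$ be $Y$ minus the first $i$ of them. Then $Y_l\subseteq V_l:=V$. By descending induction, Lemma~\ref{lem:finger} gives folds $f_i$ and open sets $V_{i-1}\supseteq Y_{i-1}$ with $f_i(V_{i-1})\subseteq V_i\cup W^i$. The $W^i$ are $1$-thin, so $f=f_l\circ\dots\circ f_1$ is as required.
\end{proof}

The transversal $N$ plays no role in these two statements, so they hold for every Lie algebroid with $N=\emptyset$.

\subsection{The second codimension}

\begin{proposition}\label{prop:two}
Suppose that all leaves have dimension at least four. Let $Y$ be non-separating, let $W\times\R\subseteq B\setminus N$ be a finger for $Y$, and let $V\supseteq Y\setminus W_{<1}$ be open. Then there are a compact neighbourhood $Y_0$ of $Y$ and an admissible $f$ such that $f(Y_0)\setminus V$ is $2$-thin.
\end{proposition}

\begin{proof}
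We will clear enough segments $\{b\}\times[0,1]$ that, after pushing onto $W$, Corollary~\ref{cor:one} can be applied inside $W$.

\emph{Step 1: Choices.} The set $C=\pi(Y\cap W_{\le1})\setminus V$ is compact and disjoint from $Y$. Choose an open $O\subseteq W$ which contains $C$ and whose closure in $W$ is compact and disjoint from $Y$. We write $\Sat$ for saturation by the leaves of $O$. These leaves have dimension at least three. So there is a set $Z\subseteq O$, a finite union of compact pieces of transversals of codimension three in $O$, with $C\subseteq\Int\Sat(Z)$.

Choose $\delta\in(0,\frac12)$ such that $Z\times[\delta,1-\delta]$ contains $Y\cap(Z\times[0,1])$, and put
\[
Y^+=Y\cup(Z\times[\delta,1-\delta]).
\]
The added set has codimension three in every leaf, so $Y^+$ is non-separating. Also, $W\times\R$ is a finger for $Y^+$.

Let $C_1\subseteq O$ be a compact neighbourhood of $C\cup Z$ in $W$. Let $V'$ be open, with $Y\setminus W_{<1}\subseteq V'\subseteq V$ and $\overline{V'}\cap\overline O=\emptyset$. Lemma~\ref{lem:finger}, applied to $Y^+$ and $V'$, gives a fold $f_W$ and an open $V^+\supseteq Y^+$ such that each $p\in V^+$ satisfies
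\begin{equation}\label{eq:alt}
f_W(p)\in V',\qquad\text{or}\qquad p\in W\times(0,1)\ \text{ and }\ f_W(p)=\pi(p)\in V\cup C_1.
\end{equation}

\emph{Step 2: Squares.} Let $z$ lie in one of the compact pieces of $Z$, and let $Z'$ be the transversal containing that piece. The segment $\{z\}\times[0,1]$ lies in a leaf $S$ of $B\setminus N$, and its endpoints are outside $Y^+$. Let $\Lambda$ be the union of the sides $s=0$, $s=1$ and $t=1$ of the square $[0,1]^2$. There is an embedding $\Sigma\colon[0,1]^2\to S$ such that
\[
\Sigma(s,0)=(z,s),\qquad\Sigma(\Lambda)\cap Y^+=\emptyset,\qquad \partial_t\Sigma(s,0)\notin T(Z'\times\R).
\]
Indeed, start from a thin strip along the segment which satisfies the first and last conditions and whose short sides avoid $Y^+$. Its top side is homotopic to an arc avoiding $Y^+$, because $Y^+$ is non-separating. Since $\dim S\ge4$, general position turns this homotopy into an isotopy which is fixed near the endpoints and otherwise avoids the other three sides. Isotopy extension gives $\Sigma$.

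Extend $\Sigma$ slightly, and extend $\partial_t\Sigma$ to an inner field $u_0$. Choose inner fields $u_1,u_2$ such that $u_0,u_1,u_2$ frame the normal bundle of the transversal $Z'\times\R$ along the segment. The map
\[
(z',s,t,v)\mapsto\phi^{u_0}_t\phi^{u_1}_{v_1}\phi^{u_2}_{v_2}(z',s),\qquad z'\in Z',
\]
is a local diffeomorphism along the segment, and hence along the square, where it is also injective. So it is a chart of $B\setminus N$ near the square. The fields $\partial_s,\partial_t,\partial_{v_1},\partial_{v_2}$ are inner, because inner flows lift to $A$. After rescaling $v$, this is a chart as in Lemma~\ref{lem:tunnel}.

By compactness, $Z$ is a union of compact sets $E_1,\dots,E_n$, each with such a chart, for which $\Theta_i=E_i\times\Lambda\times\{0\}$ avoids $Y^+$. Shrink $V^+$ so that it avoids all $\Theta_i$. By removing $Z\times([0,\delta']\cup[1-\delta',1])$ for some $\delta'<\delta$ close to $\delta$, we also arrange that
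\[
V^+\cap(Z\times[0,1])=Z\times(\delta',1-\delta').
\]

\emph{Step 3: Tunnels.} The compact set $E_0=C_1\setminus(V\cup\Int\Sat(Z))$ is disjoint from $\pi(Y\cap W_{\le1})$. Choose a compact neighbourhood $Y_0\subseteq V^+$ of $Y$ which avoids $E_0\times[0,1]$. We construct compact sets $Y_i\subseteq V^+$ and admissible maps $f_i$ such that $f_i(Y_{i-1})\setminus Y_i$ is $2$-thin and
\begin{equation}\label{eq:inv}
E_0\cup\dots\cup E_i\subseteq\Sat(O_i),\qquad O_i:=\{b\in O\mid(\{b\}\times[0,1])\cap Y_i=\emptyset\}.
\end{equation}
The inclusion holds for $i=0$. Suppose that it holds for $i-1$. The set $O_{i-1}$ is open and $Z$ is nowhere dense in each leaf of $O$, so $\Sat(O_{i-1})=\Sat(O_{i-1}\setminus Z)$. Hence there is a compact $C'\subseteq O_{i-1}\setminus Z$ whose saturation contains $E_0\cup\dots\cup E_{i-1}$. Apply Lemma~\ref{lem:tunnel} to $E_i$, to $Y_{i-1}$ and to the open set $V^+\setminus(C'\times[0,1])$. It gives $f_i$ and $Y_i$ with $O_i\supseteq C'\cup E_i$, which proves \eqref{eq:inv}.

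\emph{Step 4: Thinning inside $W$.} By \eqref{eq:alt}, the set $Y'=f_W(Y_n)\setminus V'$ is a compact subset of $W$ disjoint from $O_n$, and
\[
Y'\setminus V\subseteq C_1\setminus V\subseteq E_0\cup\Sat(Z)\subseteq\Sat(O_n).
\]
So Corollary~\ref{cor:one} applies to the Lie algebroid of $W$. It gives a composition $g$ of folds of $W$, compactly supported in $O$, such that $g(Y')\setminus V$ is $1$-thin in $W$. This set is then $2$-thin in $B$. Extend these folds to folds of $B$ supported away from $N\cup\overline{V'}$. The map $f=g\circ f_W\circ f_n\circ\dots\circ f_1$ is as required.
\end{proof}

\begin{corollary}\label{cor:two}
If \cH{} and \cHo{} hold and all leaves have dimension at least four, then \cT{} holds.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ends}(b) we may assume that $K$ is non-separating. By Lemma~\ref{lem:ends}(a) and the proof of Corollary~\ref{cor:one}, there are fingers for $K$ in $B\setminus N$ such that the sets $W^1_{<1},\dots,W^l_{<1}$ cover $K\setminus U$. Let $K_i$ be $K$ minus the first $i$ of them. Each $K_i$ is non-separating, because every removed point is joined to the complement of $K$ by a flow line which avoids $K_i$.

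Let $V_l$ be an open neighbourhood of $K_l$ with compact closure in $U$. By descending induction, Proposition~\ref{prop:two} gives open sets $V_{i-1}\supseteq K_{i-1}$ and admissible maps $f_i$ such that $f_i(V_{i-1})\setminus V_i$ is $2$-thin. Their composition maps $K$ into the union of $V_l$ and a $2$-thin set.
\end{proof}

\section{Global Normal Forms of Dirac-Jacobi Bundles}\label{sec:main}

We can now return to Dirac-Jacobi bundles. Propositions~\ref{prop:crit} and~\ref{prop:dense} give the first theorem at once.

\begin{theorem}[Global normal form I]\label{thm:I}
Let $\LL$ be an $H$-twisted Dirac-Jacobi bundle on $L\to M$ and let $N$ be a closed transversal. Then $\LL$ is in normal form around $N$ on an open set $U$ such that $S\setminus U$ has measure zero in every leaf $S$ meeting $N$. In particular, $U$ is dense in $M$ if $N$ meets all leaves.
\end{theorem}

For $k\ge0$, let $\LL^{(k)}$ be the backwards transformation of $\LL$ along the projection $L\times\R^k\to L$. It is a twisted Dirac-Jacobi bundle over $M\times\R^k$, with Lie algebroid $\LL\times T\R^k$. The structure it induces on the transversal $N\times\{0\}$ is again $\LL_N$.

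\begin{theorem}[Global normal form II]\label{thm:II}
Let $\LL$ be an $H$-twisted Dirac-Jacobi bundle on $L\to M$ and let $N$ be a closed transversal of codimension $c$. The following are equivalent:
\begin{enumerate}
\item[(i)] for every leaf $S$, the inclusion $S\cap N\hookrightarrow S$ is a homotopy equivalence;
\item[(ii)] $\LL^{(2)}$ is in normal form around $N\times\{0\}$ on all of $M\times\R^2$;
\item[(iii)] for some $k\geq 0$, $\LL^{(k)}$ is in normal form around $N\times\{0\}$ on all of $M\times\R^k$.
\end{enumerate}
If $c\neq2$ and all leaves have dimension at least four, in particular if $c\ge4$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\LL^{(1)}$ is in normal form on all of $M\times\R$, both around $N\times\{0\}$ and around $N\times\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) and (iv) each imply (iii). If (iii) holds, then by Proposition~\ref{prop:crit} and \eqref{eq:leaf} each $S\times\R^k$ is a vector bundle with zero section $(S\cap N)\times\{0\}$. This gives (i).

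Assume (i). If $c=0$, then $N=M$ and there is nothing to prove, so let $c\ge1$. We begin with a remark. For a coordinate subspace $\R^l\subseteq\R^k$, the normal bundles of $N\times\R^l$ and of $N\times\{0\}$ have the same total space $\nu_N\times\R^k$. The two models also agree: both are the backwards transformation of $\LL$ along the canonical morphism covering $\nu_N\times\R^k\to N\to M$. Hence a normal form around $N\times\R^l$ is also one around $N\times\{0\}$, provided that its tubular neighbourhood agrees near $N\times\{0\}$ with $\psi\times\id$ for a tubular neighbourhood $\psi$ of $N$. Those given by Proposition~\ref{prop:eng} below have this property.

Under the additional hypotheses of (iv), Lemma~\ref{lem:punct} and Corollary~\ref{cor:two} give \cHo{} and \cT{} for $B=M$. Then (iv) follows from Propositions~\ref{prop:eng} and~\ref{prop:crit}.

To prove (ii) in general, take $B=M\times\R$. As transversal take $N'=N\times\R$ if $c\ne2$, and $N'=N\times\{0\}$ if $c=2$. If $\psi\colon\nu_N\to U$ is adapted, then so is $\psi\times\id$ in both cases. The transversal $N'$ satisfies \cH{} and does not have codimension two, so it satisfies \cHo.

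It remains to check \cT. A pinch maps a given compact subset of $B$ onto a set $K\times\{0\}$. Let $V\supseteq K\cap N$ be open in $M$, with compact closure in $U$. By Lemma~\ref{lem:ends}(a) and Corollary~\ref{cor:one}, there is a composition $f$ of folds of $M$, supported in $M\setminus N$, such that $f(K)\setminus V$ is $1$-thin in $M$. Then $f\times\id$ is a composition of folds of $B$, and $(f(K)\setminus V)\times\{0\}$ is $2$-thin in $B$. So \cT{} holds, and (ii) follows from Propositions~\ref{prop:eng} and~\ref{prop:crit}.
\end{proof}

Since $M$ may be replaced by any open set containing $N$, the theorem describes all neighbourhoods on which the normal form holds stably. It also has a consequence which involves no extra factor.

\begin{corollary}\label{cor:retr}
If \textup{(i)} holds, then there are a regular line bundle morphism $R\colon L\to L_N$ with $R\circ I=\id$ and a form $\omega\in\Omega^2_L(M)$, closed if $H=0$, such that on all of $M$
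\[
\LL=\BB_R(\LL_N)^\omega .
\]
\end{corollary}

\begin{proof}
Let $\Psi$ be given by (ii), and let $\jmath\colon L\to L\times\R^2$ be the inclusion at $0$. Then $\BB_\jmath(\LL^{(2)})=\LL$. Transform \eqref{eq:NF} backwards along $\Psi^{-1}\circ\jmath$, and put $R=P\circ\Psi^{-1}\circ\jmath$.
\end{proof}

The factor $\R$ in (iv) cannot be dropped. In fact, the pairs $(S,S\cap N)$ do not decide whether $\LL$ is in normal form on $M$ itself.

\begin{example}
For $c\ge4$, let $X$ be the interior of a compact contractible $c$-manifold $\overline X$ whose boundary is not simply connected \cite{Ma2,Ke}. Foliate $M=X\times\mathbb{T}^2$ by the products of $X$ with the lines of an irrational linear flow. Let $L$ be trivial, and let $\mathcal K\subseteq DL$ be the preimage under $\sigma$ of the tangent bundle of this foliation. Then $\LL=\mathcal K\oplus\Ann(\mathcal K)$ is a Dirac-Jacobi bundle with these leaves, and $N=\{x_0\}\times\mathbb{T}^2$ is a compact transversal of codimension $c$.

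Each pair $(S,S\cap N)$ is $(X\times\R,\{x_0\}\times\R)$. By (iv), applied to the structure $DL$ on $X$, it is diffeomorphic to $(\R^c\times\R,\{0\}\times\R)$. The same pairs arise if $X$ is replaced by $\R^c$, and then the normal form holds globally. But $M$ is not even homeomorphic to $\nu_N=\R^c\times\mathbb{T}^2$. Their fundamental groups at infinity are $\pi_1(\partial\overline X)\times\mathbb{Z}^2$ and $\mathbb{Z}^2$, and $\pi_1(\partial\overline X)$ is perfect and non-trivial.
\end{example}

\begin{remark}
We leave open whether (i) implies (iii) with $k=1$ when $c=2$ or when some leaf has dimension at most three. This question contains the statement that $X\times\R\cong\R^4$ for every contractible open $3$-manifold $X$, whose proof by McMillan \cite{Mc} relies on the Poincar\'e conjecture.
\end{remark}

\section{Application: Global Splitting of Jacobi and Poisson Structures}\label{sec:app}

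Theorem~\ref{thm:I} and Corollary~\ref{cor:retr} apply directly to the graph $\LL_J$ of a Jacobi structure. The bundle $\LL_J^{(2)}$ is not such a graph, but on a trivial line bundle a $B$-field turns it into one.

Let $L$ be trivial and let $(p,q)$ be coordinates on $\R^2$. With $\mathbf{1}^*=d_L1$, put
\[
\theta=d_L(p\,dq)=dp\wedge dq+\mathbf{1}^*\wedge p\,dq.
\]
The elements of $\LL_J^{(2)}$ are the pairs $(J^\sharp\alpha+v,\alpha)$ with $\alpha\in J^1L$ and $v\in T\R^2$. If $\alpha+\iota_{J^\sharp\alpha+v}\theta=0$, then the components along $dp$, $J^1L$ and $dq$ give in turn $dq(v)=0$, $\alpha=0$ and $dp(v)=0$. So $(\LL_J^{(2)})^\theta$ is the graph of a Jacobi structure $J^{(2)}$. Up to sign conventions, it is the product of $J$ with a symplectic plane which appears in the local splitting theorem of \cite{DLM,Sch}.

\begin{theorem}[Global splitting for Jacobi structures]
Let $J$ be a Jacobi structure on the trivial line bundle over $M$ and let $N$ be a closed transversal. The following are equivalent:
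\begin{enumerate}
\item[(i)] $S\cap N\hookrightarrow S$ is a homotopy equivalence for every leaf $S$, contact or locally conformal symplectic;
\item[(ii)] a fat tubular neighbourhood of $N\times\{0\}$ with image $M\times\R^2$ identifies $J^{(2)}$ with a Jacobi structure on $\nu_N\oplus\R^2$ whose graph is $\BB_{I\circ P}(\LL_J)^\omega$ for a closed $\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
This is Theorem~\ref{thm:II}, with $\Psi^*\theta$ absorbed into $\omega$.
\end{proof}

\begin{remark}
Sections~\ref{sec:tub}--\ref{sec:thin} use Dirac-Jacobi geometry only in Proposition~\ref{prop:crit}. For Lie algebroids and twisted Dirac structures, an adapted tubular neighbourhood gives the normal form by \cite{BLM}, and the converse is proved as above. So Theorems~\ref{thm:I} and~\ref{thm:II} hold for these structures as well. For instance, let $N$ be a closed Poisson transversal of a Poisson manifold $(M,\pi)$. Then $(M\times\R^2,\pi+\partial_p\wedge\partial_q)$ is identified by a global tubular neighbourhood with a gauge transform of the pull-back of $\pi_N$ to $\nu_N\oplus\R^2$ if and only if $S\cap N\hookrightarrow S$ is a homotopy equivalence for every symplectic leaf $S$.
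\end{remark}

\appendix
\section{The Tunnel Lemma}

This appendix contains the local move used in Proposition~\ref{prop:two}. Let $\mathcal R$ be an open square containing $[0,1]^2$. Consider an open subset $Z_0\times\mathcal R\times\R^2$ of $B\setminus N$, with coordinates $(z,s,t,v)$, on which $\partial_s,\partial_t,\partial_{v_1},\partial_{v_2}$ are inner. For a compact $E\subseteq Z_0$ put
\[
\alpha=\{(z,s,0,0)\mid z\in E,\ 0\le s\le1\},\qquad\Theta=E\times\Lambda\times\{0\},
\]
where $\Lambda$ is the union of the sides $s=0$, $s=1$ and $t=1$ of $[0,1]^2$.

\begin{lemma}\label{lem:tunnel}
Let $V\subseteq B$ be open and disjoint from $\Theta$, with $V\cap\alpha=\alpha\cap\{\delta'<s<1-\delta'\}$ for some $\delta'\in(0,\frac12)$. For every compact $Y\subseteq V$ there are a compact $Y'\subseteq V\setminus\alpha$ and an admissible $f$ such that $f(Y)\setminus Y'$ is $2$-thin.
\end{lemma}

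\begin{proof}
We pull the part of $Y$ which lies in the squares across $\alpha$, and then pinch whatever has left $V$.

Let $G=Y\cap(E\times[0,1]^2\times\{0\})$. It is compact and lies in $\{0<s<1,\ t<1\}$. For small $a>0$, let $G^*$ be the union of the straight segments from the points $(z,s,t,0)\in G$ to $(z,\frac12,-a,0)$. As $a\to0$, every limit point of $G^*\cap\{t\le0\}$ has the form
\[
\big(z,\tfrac12+\lambda(s-\tfrac12),0,0\big),\qquad (z,s,t,0)\in G,\quad\lambda\in[0,1],\quad\lambda t=0.
\]
Such a point lies in $V$, by the assumption on $V\cap\alpha$. So we can fix $a$ with $G^*\cap\{t\le0\}\subseteq V$. Choose an open $V_1\supseteq Y\cup(G^*\cap\{t\le0\})$ with compact closure in $V$.

The compact set $G^*\setminus V_1$ lies in $\{t>0,\ v=0\}$. Let $\beta_2$ be a cut-off function which equals $1$ on an open neighbourhood $V_2$ of this set and is supported in $\{t>0\}$. Let $f_2$ be the pinch $v\mapsto(1-\beta_2)v$. If the support of $\beta_2$ is close enough to $G^*\setminus V_1$, then $f_2$ moves points so little that $f_2(\overline{V_1})\subseteq V$. Since $f_2$ preserves $t$, we have $f_2^{-1}(\alpha)=\alpha$.

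Let $w$ be the field $-(s-\frac12)\partial_s-(t+a)\partial_t$, multiplied by a non-negative cut-off function which equals $1$ on $G^*$. Choose $\tau>0$ with $\phi^w_\tau(G)\subseteq\{t<0\}$. Let $\beta_1$ be a cut-off function which equals $1$ on $G$ and is supported in $\{0<s<1,\ t<1\}$. Let $f_1$ be the fold along $w$ with time $\tau\beta_1$. Since $V_1\cup V_2$ is an open neighbourhood of $Y\cup G^*$, we have $f_1(Y)\subseteq V_1\cup V_2$ if the support of $\beta_1$ is close enough to $G$.

We claim that $f_1(Y)$ avoids $\alpha$. Suppose that $p=(z,s,t,v)\in Y$ and $f_1(p)\in\alpha$. Following $w$ backwards shows that $z\in E$, $v=0$ and $t\ge0$. Moreover $p$ lies in $\alpha$ or in $\supp\beta_1$. In both cases $p\in G$. But then $f_1(p)$ has $t<0$, a contradiction.

Put $f=f_2\circ f_1$ and $Y'=f_2(f_1(Y)\cap\overline{V_1})$. Then $Y'$ is a compact subset of $V\setminus\alpha$. The set $f(Y)\setminus Y'$ lies in $f_2(V_2)\subseteq\{v=0\}$, which is a transversal of codimension two.
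\end{proof}

\end{document}
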